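\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\lcw}{\operatorname{lcw}}
\newcommand{\mult}{\operatorname{mult}}

\title{Approximation Schemes for Monotone First-Order Problems\\ on Planar Graphs and Their Interpretations}
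\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an efficient approximation scheme for every weighted minimization or maximization problem whose feasible sets are first-order definable and monotone. It works on planar graphs, and more generally on all interpretations of classes with bounded local cliquewidth and finite asymptotic dimension. The defining formula need not be positive, and the input need not come with a drawing, a layering or a preimage. The main tool is a gluing lemma which uses monotonicity only as a property of the family of feasible sets.
\end{abstract}

\section{Introduction}

Many optimization problems that are hard to approximate in general have polynomial-time approximation schemes on planar graphs. The standard explanation is Baker's technique~\cite{baker}. One cuts the graph into slightly overlapping bands of consecutive breadth-first search layers, solves the problem exactly in each band, and combines the results. This paper is about the logical form of that argument.

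A first-order (FO) formula $\phi(X)$ with a free set variable $X$ defines a family of \emph{feasible} vertex sets in every graph. Given nonnegative vertex weights, one looks for a feasible set of minimum or maximum weight. Vertex cover, distance-$r$ domination and independent set are of this form. An \emph{efficient approximation scheme} finds a feasible set whose weight is within a factor $1\pm\eps$ of the optimum, in time $f(|\phi|,\eps)\cdot n^c$, where $n$ is the input length.

Dawar, Grohe, Kreutzer and Schweikardt~\cite{dgks} obtained approximation schemes for such problems, without weights, on all proper minor-closed classes. They require $X$ to occur only positively in $\phi$ for minimization, and only negatively for maximization. Dvo\v r\'ak~\cite{bakergame} extended their theorem to classes on which a game of repeated layering and vertex deletion can be won efficiently. Two assumptions in these results concern us here.

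\paragraph*{Monotone problems.}
The first assumption is syntactic. Say that $\phi$ is \emph{up-closed} on a graph $G$ if supersets of feasible sets are feasible, and \emph{down-closed} if subsets of feasible sets are feasible. Positive formulas are up-closed, but over finite structures an up-closed formula need not be equivalent to a positive one~\cite{ag}. The proof in~\cite{dgks} depends on the syntax, through a version of Gaifman's locality theorem that preserves positivity.

For maximization, Dvo\v r\'ak~\cite{meta} showed that being down-closed is enough. There one may discard the part of an optimal solution that lies near the cuts. The corresponding step for minimization would add all vertices near the cuts, and these may weigh far more than the optimum. His results do not cover minimization, and we know of no approximation scheme for all up-closed formulas even on planar graphs.

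\paragraph*{Interpretations.}
The second assumption is that the algorithm can find suitable layers. Consider $k$-planar graphs, which can be drawn with at most $k$ crossings per edge. Baker's technique applies when the drawing is given~\cite{gb}. Breadth-first search in the graph itself does not work: draw two large grids on top of each other, and join corresponding vertices by paths whose lengths place the whole second grid in a single layer.

Interpretations give a general way in which structure can be hidden. Our graphs may carry finitely many unary predicates, called colors. An \emph{interpretation} $\mathsf I$ consists of FO formulas $\delta(x)$ and $\psi(x,y)$, the latter symmetric and irreflexive. The graph $\mathsf I(H)$ has as vertices the vertices of $H$ that satisfy $\delta$, and as edges the pairs of them that satisfy $\psi$. A class $\DD$ \emph{interprets in} $\CC$ if $\DD\subseteq\mathsf I(\CC)$ for some $\mathsf I$. For instance, map graphs, fixed powers of planar graphs, and their complements interpret in colored planar graphs.

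For deciding FO sentences, no preimage $H$ is needed~\cite{bdg,dmt}. Tractable model checking does not yield approximation schemes, however, as graphs of bounded degree show~\cite{py}. This leaves the following question.

\begin{question}\label{q}
Does every up-closed first-order minimization problem have an approximation scheme on planar graphs? Do such schemes, and those for down-closed maximization problems, extend to interpretations of planar graphs when only the interpreted graph is given?
\end{question}

\paragraph*{Main result.}
We answer both parts positively. Only two properties of planar graphs are used. A class has \emph{bounded local cliquewidth} if, for every $r$, the balls of radius $r$ in its graphs induce subgraphs of bounded cliquewidth. It has \emph{finite asymptotic dimension} if, at every scale, its graphs can be colored with a fixed number of colors so that each color class falls apart into distant pieces of bounded diameter (see Definition~\ref{def:asdim}).

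\begin{theorem}[Main result]\label{thm:main}
Let $\DD$ interpret in a class with bounded local cliquewidth and finite asymptotic dimension. There is a deterministic algorithm that, given $G\in\DD$, nonnegative rational vertex weights, an FO formula $\phi(X)$ that has a feasible set in $G$, and $\eps>0$, computes
\begin{itemize}
\item a feasible set of weight at most $1+\eps$ times the minimum, if $\phi$ is up-closed on $G$;
\item a feasible set of weight at least $1-\eps$ times the maximum, if $\phi$ is down-closed on $G$.
\end{itemize}
Its running time is $f(|\phi|,\eps)\cdot n^c$, where $f$ and $c$ depend only on $\DD$.
\end{theorem}

Both hypotheses hold for every class of bounded layered treewidth~\cite{asdim}. This includes planar graphs, graphs of bounded genus and apex-minor-free graphs~\cite{dmw}, as well as $k$-planar graphs~\cite{dew}. They also hold for subgraphs of grids of any fixed dimension. The theorem does not cover all proper minor-closed classes, so it does not subsume~\cite{dgks}.

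Section~\ref{sec:outline} explains the argument informally, and Sections~\ref{sec:glue} and~\ref{sec:alg} contain the proof. Section~\ref{sec:disc} compares the result with related work.

\section{Proof outline}\label{sec:outline}

We describe minimization; maximization will follow by complementing $X$.

Take a partition $\PP$ of $V(G)$ into parts of bounded diameter, and enlarge each part $P$ to its neighborhood $P^+$ of some constant radius. Suppose that most of an optimal solution $X$, by weight, lies in only one enlarged part. We would like to find cheap sets $Y_P\subseteq P^+$ that locally resemble $X$, and to output their union $W$. For domination this works directly: a vertex dominated by some $Y_P$ is dominated by $W$.

For a general formula, Gaifman's theorem says that feasibility depends on which local types of vertices occur, and how often. Where several sets $Y_P$ overlap, their union can have types that occur in none of them. The local formulas in Gaifman's normal form need not be up-closed, even when $\phi$ is. So we cannot argue vertex by vertex that the new types are harmless.

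\paragraph*{Main lemma.}
We record more information at each vertex. Its \emph{extended type} lists the types that can be produced around it by adding nearby vertices to the solution. Extended types are definable in monadic second-order logic (MSO). Our main lemma, Lemma~\ref{lem:main}, says roughly the following. Suppose that in the overlaps the sets $Y_P$ use only extended types that are abundant in $X$, and that away from the overlaps they use each extended type as often as $X$ does, up to a threshold. Then $W$ is feasible.

\paragraph*{Main algorithm.}
The hypothesis of the main lemma is one of boundedly many MSO conditions on the disjoint union of the graphs $G[P^+]$. This union has bounded cliquewidth, so we can optimize exactly under each condition and keep the lightest feasible union. The partitions come from a linear program, which takes the place of a layering.

For interpretations we use a theorem of Bonnet et al.~\cite{bdg}, which rests on a duality for relations of bounded VC-dimension. It says that all edges between vertices that are far apart in the unknown preimage can be removed by complementing edges between neighborhood classes of a bounded set of vertices. We show that the resulting graphs again have finite asymptotic dimension, and we try every choice of the bounded set.

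\paragraph*{Proof of main lemma.}
We construct two auxiliary sets
\[
X\subseteq X'\qquad\text{and}\qquad U\subseteq W
\]
on which $\phi$ has the same truth value. Two applications of monotonicity then show that $W$ is feasible.

Consider the types that arise locally from sets between some $Y_P$ and $W$. At a suitable scale, each of them is either available at very many distant places, or confined to a few small balls. We plant many copies of every type of the first kind in both $X'$ and $U$. The extended types guarantee that this can be done in $X'$ without creating types of the second kind. Around each of the small balls, we let $U$ follow a single set $Y_P$. Types of the second kind then occur in $U$ just as they do in $X$. The algorithm never computes $X'$ or $U$.

\section{Gluing local solutions}\label{sec:glue}

We write $N_r[S]$ for the set of vertices at distance at most $r$ from $S$. A set is \emph{$\rho$-scattered} if its vertices have pairwise distance greater than $\rho$. In this section $G$ is an arbitrary colored graph.

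Fix a formula $\phi(X)$, and regard $X$ as a unary predicate. By Gaifman's theorem~\cite{gaifman}, $\phi$ is effectively equivalent to a Boolean combination of sentences
\begin{equation}\label{eq:basic}
\text{``some $2r'$-scattered set of $k$ vertices consists of vertices satisfying $\lambda(x)$'',}
\end{equation}
where $\lambda(x)$ is evaluated in the subgraph induced by $N_{r'}[x]$. Let $m,r\ge1$ bound all the numbers $k$ and $r'$, respectively. The \emph{type} $\tp(v,X)$ is the set of those formulas $\lambda$ that hold at $v$. For fixed $G$ and $v$, it depends only on $X\cap N_r[v]$. Put $\tp(S,X)=\{\tp(v,X): v\in S\}$.

\begin{lemma}\label{lem:compare}
Let $X_1,X_2\subseteq V(G)$ and let $\Ac$ be a set of types. Suppose that:
\begin{enumerate}
\item for each $\theta\in\Ac$ and $i\in\{1,2\}$, there is a $2r$-scattered set of $m$ vertices $v$ with $\tp(v,X_i)=\theta$;
\item for each set $\mathcal B$ of types disjoint from $\Ac$, each $k\le m$ and each $\rho\le 2r$, the existence of a $\rho$-scattered set of $k$ vertices $v$ with $\tp(v,X_i)\in\mathcal B$ does not depend on $i$.
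\end{enumerate}
Then $X_1$ is feasible if and only if $X_2$ is.
\end{lemma}
\begin{proof}
Consider a sentence~\eqref{eq:basic}. If some type in $\Ac$ contains $\lambda$, then the sentence holds for both sets. Otherwise apply the second assumption to the set of types containing $\lambda$.
\end{proof}

The \emph{extended type} $\ext(v,X)$ is the triple consisting of $\tp(v,X)$, the set $\tp(N_{2r}[v],X)$, and the set
\[
\bigl\{\bigl(\tp(v,X\cup Z),\ \tp(N_{2r}[v],X\cup Z)\bigr) : Z\subseteq N_r[v]\bigr\}.
\]
Having a given extended type is expressed by an MSO formula evaluated in the subgraph induced by $N_{3r}[v]$. Let $t$ be the number of possible types and $e$ the number of possible extended types. Define
\[
\rho_0=8r,\qquad \rho_{j+1}=4t\rho_j^2+emt,\qquad K=\rho_{t+1}.
\]
All these numbers depend only on $\phi$.

Let $X\subseteq V(G)$. An extended type is \emph{common} in $X$ if it equals $\ext(v,X)$ for all $v$ in some $K$-scattered set of size $K$. For each extended type, choose a $K$-scattered set of vertices having that extended type: one of size $K$ if the extended type is common, and a maximal one otherwise. We call the union $E$ of these sets an \emph{anchor set} of $X$. Thus $|E|\le eK$, and every vertex whose extended type is not common lies in $N_K[E]$.

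Let $\PP$ be a partition of $V(G)$. Write $P(v)$ for the part containing $v$, and put $P^+=N_K[P]$. The \emph{depth} of a pair $(v,P)$ is $K-\dist(v,P)$. If this is at least $\rho\ge0$, then $N_\rho[v]\subseteq P^+$. A vertex $v$ is \emph{private} if $N_K[v]\subseteq P(v)$. Equivalently, $P(v)$ is the only part $P$ with $v\in P^+$.

\begin{definition}\label{def:imitate}
A family $(Y_P)_{P\in\PP}$ with $Y_P\subseteq P^+$ \emph{imitates} $X$ if the following hold.
\begin{enumerate}
\item[\rm(I1)] If $v$ is not private and $(v,P)$ has depth at least $3r$, then $\ext(v,Y_P)$ is common in $X$.
\item[\rm(I2)] For every set $\mathcal E$ of extended types and all $k,\rho\le K$, there is a $\rho$-scattered set of $k$ private vertices $v$ with $\ext(v,Y_{P(v)})\in\mathcal E$ if and only if there is one with $\ext(v,X)\in\mathcal E$.
\end{enumerate}
\end{definition}

\begin{lemma}[Main lemma]\label{lem:main}
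Let $\phi$ be up-closed on $G$, and let $X$ be a feasible set with anchor set $E$. Let $\PP$ be a partition such that $N_{2K}[z]\subseteq P(z)$ for all $z\in E$. Then:
\begin{enumerate}
\item[\rm(a)] the family $(X\cap P^+)_{P\in\PP}$ imitates $X$;
\item[\rm(b)] for every family $(Y_P)_{P\in\PP}$ that imitates $X$, the union $W=\bigcup_P Y_P$ is feasible.
\end{enumerate}
\end{lemma}

\begin{proof}
All vertices of $N_K[E]$ are private. Hence
\begin{equation}\label{eq:private}
\text{$\ext(v,X)$ is common in $X$ whenever $v$ is not private.}
\end{equation}
Moreover, $\ext(v,X\cap P^+)=\ext(v,X)$ when $(v,P)$ has depth at least $3r$. This proves (a). We turn to~(b).

\paragraph*{Frequent types.}
A pair $(v,P)$ is a \emph{site} for a type $\theta$ if
\[
\tp(v,Y_P\cup Z)=\theta\qquad\text{for some }Z\subseteq W\cap N_r[v].
\]
Let $\Ac_j$ be the set of types that have $\rho_j$ sites of depth at least $\rho_j$ whose vertices are at pairwise distance greater than $\rho_j$. Then $\Ac_0\supseteq\dots\supseteq\Ac_{t+1}$, so $\Ac_j=\Ac_{j+1}$ for some $j\le t$. Put
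\[
\Ac=\Ac_j,\qquad\rho=\rho_j,\qquad\rho'=\rho_{j+1}.
\]
Let $B$ be the set of vertices $v$ such that some pair $(v,P)$ of depth at least $\rho$ is a site for a type outside $\Ac$. Taking a maximal $\rho$-scattered set of such vertices for each type, we obtain a set $B_0$ with
\begin{equation}\label{eq:B}
B\subseteq N_\rho[B_0]\qquad\text{and}\qquad |B_0|<t\rho .
\end{equation}

\begin{claim}\label{cl:common}
The first component of an extended type that is common in $X$ belongs to $\Ac$.
\end{claim}
\begin{proof}
The set $E$ contains a $K$-scattered set of $K$ vertices with this extended type in $X$, and they are private. By (I2) there is a $K$-scattered set of $K$ private vertices $v$ that have this extended type in $Y_{P(v)}$. The pairs $(v,P(v))$ have depth $K$, and are sites for its first component, with $Z=\emptyset$. So that component lies in $\Ac_{t+1}\subseteq\Ac$.
\end{proof}

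\begin{claim}\label{cl:sites}
For every $\theta\in\Ac$ there are an extended type $\eta_\theta$ and a set $S_\theta$ of $mt$ sites for $\theta$ such that:
\begin{enumerate}
\item the sites in $S_\theta$ have depth at least $\rho'$, and their vertices are at distance greater than $8r$ from each other and greater than $4r$ from $B$;
\item the second component of $\eta_\theta$ is a subset of $\Ac$, and the third contains a pair $(\theta,\mathcal S)$ with $\mathcal S\subseteq\Ac$;
\item there is an $8r$-scattered set $T_\theta$ of $mt$ vertices $v$ with $\ext(v,X)=\eta_\theta$.
\end{enumerate}
\end{claim}
\begin{proof}
Take $\rho'$ sites witnessing $\theta\in\Ac_{j+1}$. Since $\rho'\ge 2(\rho+4r)$, a ball of radius $\rho+4r$ contains at most one of their vertices. By~\eqref{eq:B}, fewer than $t\rho$ of them are within distance $4r$ of $B$. At least $emt$ sites $(x,P)$ remain, and $mt$ of these have the same value of $\ext(x,Y_P)$. This defines $S_\theta$ and $\eta_\theta$, and gives the first item.

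Take $(x,P)\in S_\theta$, with witness $Z$, and let $y\in N_{2r}[x]$. The pair $(y,P)$ has depth at least $\rho'-2r\ge\rho$. It is a site for $\tp(y,Y_P)$, and also for $\tp(y,Y_P\cup Z)$, with witness $Z\cap N_r[y]$. As $y\notin B$, both types belong to $\Ac$. This is the second item.

If $\eta_\theta$ is common in $X$, the third item is immediate. Otherwise (I1) shows that for each $(x,P)\in S_\theta$ the vertex $x$ is private, and so $P=P(x)$. The third item then follows from (I2).
\end{proof}

We shall twice use the following observation. Given at most $t$ sets, each $8r$-scattered and of size $mt$, we can select $m$ vertices from each so that any two selections are at distance greater than $4r$. Indeed, treat the sets in turn. Each vertex selected earlier rules out at most one vertex of the current set.

\paragraph*{Construction of $X'$.}
Select $m$ vertices from each $T_\theta$ in this way. For a selected $x\in T_\theta$, Claim~\ref{cl:sites} provides $Z_x\subseteq N_r[x]$ with
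\[
\tp(x,X\cup Z_x)=\theta,\qquad \tp(N_{2r}[x],X\cup Z_x)\subseteq\Ac,\qquad \tp(N_{2r}[x],X)\subseteq\Ac .
\]
Let $X'$ be the union of $X$ and all the sets $Z_x$. A ball $N_r[v]$ can meet $Z_x$ only if $v\in N_{2r}[x]$, and this holds for at most one selected $x$. Therefore:
\begin{enumerate}
\item[(X1)] each $\theta\in\Ac$ is the type in $X'$ of $m$ vertices that form a $4r$-scattered set;
\item[(X2)] for $\theta\notin\Ac$, we have $\tp(v,X')=\theta$ if and only if $v$ is private and $\tp(v,X)=\theta$.
\end{enumerate}
In (X2), the fact that $v$ is private comes from~\eqref{eq:private} and Claim~\ref{cl:common}.

\paragraph*{Construction of $U$.}
Now select $m$ sites from each $S_\theta$, again with vertices at pairwise distance greater than $4r$. Fix a witness for each selected site, and let $Z^*$ be the union of these witnesses. Assign a part $o(v)$ to every vertex $v$ as follows.
\begin{itemize}
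\item If $v\in N_{2r}[x]$ for a selected site $(x,P)$, let $o(v)=P$.
\item In each connected component of $G[N_{2r}[B]]$ fix a vertex $c$, and let $o(v)=P(c)$ on that component.
\item For all other vertices let $o(v)=P(v)$.
\end{itemize}
The regions in the first two rules are pairwise disjoint.

Every pair $(v,o(v))$ has depth at least $\rho$. Under the first rule the depth is at least $\rho'-2r$, and under the third it is $K$. For the second rule, \eqref{eq:B} shows that the component is covered by fewer than $t\rho$ balls of radius $\rho+2r$. Since it is connected, any two of its vertices have distance at most $t\rho(2\rho+4r+1)\le3t\rho^2$ in $G$. So the depth is at least $K-3t\rho^2\ge\rho'-3t\rho^2\ge\rho$.

Define
\[
U=Z^*\cup\bigcup_{v\in V(G)}\bigl(Y_{o(v)}\cap N_r[v]\bigr).
\]
Clearly $U\subseteq W$.

\begin{claim}\label{cl:U}
The following hold.
\begin{enumerate}
\item[\rm(U1)] Each $\theta\in\Ac$ is the type in $U$ of $m$ vertices that form a $4r$-scattered set.
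\item[\rm(U2)] For $\theta\notin\Ac$, we have $\tp(v,U)=\theta$ if and only if $v$ is private and $\tp(v,Y_{P(v)})=\theta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $(x,P)\in S_\theta$ be selected, with witness $Z$. The function $o$ equals $P$ on $N_{2r}[x]$, and no other witness meets $N_r[x]$. So $U$ agrees with $Y_P\cup Z$ on $N_r[x]$, and $\tp(x,U)=\theta$. This proves (U1).

Similarly, for $v\in B$ the function $o$ is constant on $N_{2r}[v]$, and $Z^*$ misses $N_r[v]$. Hence
\begin{equation}\label{eq:pure}
\tp(v,U)=\tp(v,Y_{o(v)})\qquad\text{for all }v\in B .
\end{equation}

Suppose that $\tp(v,U)=\theta\notin\Ac$. We have $Y_{o(v)}\cap N_r[v]\subseteq U\subseteq W$, so $(v,o(v))$ is a site for $\theta$, with witness $U\cap N_r[v]$. Its depth is at least $\rho$, so $v\in B$. By~\eqref{eq:pure}, $\tp(v,Y_{o(v)})=\theta$. By Claim~\ref{cl:common}, $\ext(v,Y_{o(v)})$ is not common in $X$. Now (I1) shows that $v$ is private, and therefore $o(v)=P(v)$.

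Conversely, suppose that $v$ is private and $\tp(v,Y_{P(v)})=\theta\notin\Ac$. Then $o(v)=P(v)$, and $(v,P(v))$ is a site for $\theta$ of depth $K$. So $v\in B$, and~\eqref{eq:pure} gives $\tp(v,U)=\theta$.
\end{proof}

\paragraph*{Correctness.}
Apply Lemma~\ref{lem:compare} to $X'$ and $U$. Its first assumption holds by (X1) and (U1). Its second holds by (X2), (U2) and (I2). As $\phi$ is up-closed and $X\subseteq X'$, the set $X'$ is feasible. So $U$ is feasible, and hence so is its superset $W$.
\end{proof}

\section{Approximation on interpretations}\label{sec:alg}

We now turn the main lemma into an algorithm. We collect the facts we need about the two hypotheses, construct the partitions, and then deal with interpretations.

\subsection{Cliquewidth and asymptotic dimension}

Let $\lcw_r(G)$ be the largest cliquewidth of a graph $G[N_r[v]]$. Cliquewidth does not increase under taking induced subgraphs, and the cliquewidth of a disjoint union is the maximum over its members. Interpretations of colored graphs of bounded cliquewidth have bounded cliquewidth~\cite{ce}. We use two algorithms. Both are correct on all colored graphs.

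\begin{theorem}[\cite{cmr,os}]\label{thm:mso}
Given a vertex-weighted graph $G$ and an MSO formula $\mu(Y)$, one can find a set of minimum weight satisfying $\mu$, or decide that there is none, in time $g(|\mu|,k)\cdot n^{O(1)}$, where $k$ is the cliquewidth of $G$ and $g$ is a fixed function.
\end{theorem}

\begin{theorem}[\cite{fg}; see~\cite{bdg} for this form]\label{thm:mc}
There is a function $g$ such that an FO sentence $\alpha$ can be evaluated on a graph $G$ in time $g\bigl(|\alpha|+\lcw_{g(|\alpha|)}(G)\bigr)\cdot n^{O(1)}$.
\end{theorem}

Given a vertex coloring of $G$, join two vertices if they have the same color and their distance is at most $\rho$. The connected components of the resulting graph are the \emph{$\rho$-components} of the coloring. The diameter of a vertex set is always measured in the whole graph.

\begin{definition}\label{def:asdim}
A class has \emph{asymptotic dimension at most $a$} if for every $\rho$ there is $D$ such that each of its graphs has a coloring with $a+1$ colors whose $\rho$-components have diameter at most $D$.
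\end{definition}

\begin{theorem}[\cite{asdim}]\label{thm:asdim}
Every proper minor-closed class, and every class of bounded layered treewidth, has asymptotic dimension at most $2$.
\end{theorem}

The next lemma follows from the known quasi-isometry between graphs of bounded cliquewidth and graphs of bounded treewidth~\cite{hick}. We include the short argument.

\begin{lemma}\label{lem:cwdim}
For every $k$, the graphs of cliquewidth at most $k$ have asymptotic dimension at most $2$.
\end{lemma}
\begin{proof}
We may ignore isolated vertices. A $k$-expression for $G$ yields a rooted binary tree with leaf set $V(G)$ and the following property. If $V_x$ is the set of leaves below a node $x$, then $N(v)\setminus V_x$ takes at most $k$ values as $v$ ranges over $V_x$. Call $v\in V_x$ \emph{live} at $x$ if $N(v)\setminus V_x\ne\emptyset$. The nodes at which $v$ is live form a path from the leaf $v$ to a node $x(v)$ other than the root.

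Put $u$ and $v$ in the same block if $x(u)=x(v)=x$ and $N(u)\setminus V_x=N(v)\setminus V_x$. Each block has a common neighbor, and so has diameter at most $2$. Two vertices that are live at a node $x$ and have the same neighbors outside $V_x$ lie in the same block. Hence the vertices live at $x$ meet at most $k$ blocks.

Let $Q$ be the graph obtained by identifying each block to a vertex. Assign to a node $x$ the bag of all blocks that contain a vertex live at $x$ or at a child of $x$. A bag has at most $2k$ elements. The bags containing a given block form a subtree. The ends of an edge are live at the two children of their least common ancestor. So $Q$ has treewidth less than $2k$.

By Theorem~\ref{thm:asdim}, $Q$ has a $3$-coloring whose $\rho$-components have diameter at most some $D=D(k,\rho)$. In the corresponding coloring of $G$, the $\rho$-components have diameter at most $3D+2$.
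\end{proof}

\subsection{Partitions}

For a partition $\PP$ of $V(G)$, let $\mult_R(v,\PP)$ be the number of parts that meet $N_R[v]$. The proof below combines three standard tools: the partition of unity associated with finite asymptotic dimension~\cite{hr}, rounding by level sets as in~\cite{kt}, and multiplicative weights.

\begin{lemma}\label{lem:partitions}
Given a graph $G$, an integer $R$ and a rational $\delta\in(0,1]$, one can compute in time polynomial in the input length and $1/\delta$ a number $D$ and partitions $\PP_1,\dots,\PP_T$ of $V(G)$ such that every part is contained in a ball of radius $D$, and
\[
\frac1T\sum_{i=1}^T\mult_R(v,\PP_i)\le1+5\delta\qquad\text{for all }v\in V(G).
\]
On a class of finite asymptotic dimension, $D$ is bounded in terms of $R$ and $\delta$.
\end{lemma}
\begin{proof}
Let $N=|V(G)|$. We look for nonnegative functions $x_c$ on $V(G)$, one for each vertex $c$, such that $x_c$ vanishes outside $N_D[c]$ and every vertex $v$ satisfies
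\begin{equation}\label{eq:lp}
\sum_c\ \min_{u\in N_R[v]}x_c(u)\ge1,\qquad\qquad \sum_c\ \max_{u\in N_R[v]}x_c(u)\le1+\delta .
\end{equation}
With auxiliary variables for the minima and maxima, this is a linear program of polynomial size. For $D=N$ it is solved by the indicator functions of the connected components. We compute the least feasible $D$ and a solution for it.

\paragraph*{Bounding $D$.}
Suppose that $G$ belongs to a class of asymptotic dimension at most $a$. Let $L$ be a large integer. Take a coloring with $a+1$ colors whose $2(L+R)$-components have diameter at most $D_0$. For each such component $Z$, put
\[
h_Z(v)=\max\{0,L-\dist(v,Z)\},\qquad h=\sum_Zh_Z,\qquad x_Z=h_Z/h .
\]
Note that $h\ge L$ everywhere. On a ball $N_R[v]$, at most one function $h_Z$ of each color is not identically zero. For $u\in N_R[v]$ we thus have $|h_Z(u)-h_Z(v)|\le R$ and $|h(u)-h(v)|\le(a+1)R$. This gives $|x_Z(u)-x_Z(v)|\le(a+2)R/L$.

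Since $\sum_Zx_Z(v)=1$, both sums in~\eqref{eq:lp}, formed from the functions $x_Z$, differ from $1$ by at most $\gamma=(a+1)(a+2)R/L$. Choose $L$ so that $\gamma<1$ and $(1+\gamma)/(1-\gamma)\le1+\delta$. Divide each $x_Z$ by $1-\gamma$, and index it by a vertex of $Z$. This solves~\eqref{eq:lp} with $D=D_0+L$.

\paragraph*{One partition.}
Given positive vertex weights $y$, we find a partition $\PP$ with
\begin{equation}\label{eq:one}
\sum_vy(v)\mult_R(v,\PP)\le(1+\delta)\sum_vy(v).
\end{equation}
Consider the level sets $A_{c,s}=\{u:x_c(u)>s\}$ for $s\ge0$. At most $N^2$ distinct nonempty sets occur. Put counting measure on $c$ and Lebesgue measure on $s$. By~\eqref{eq:lp}, the level sets containing $N_R[v]$ have total measure at least $1$, and those meeting it have total measure at most $1+\delta$.

Start with all vertices \emph{unfinished}. For a level set $A$, let $p(A)$ be the weight of the unfinished vertices $v$ with $N_R[v]\subseteq A$. Let $q(A)$ be the weight of the unfinished vertices $v$ with $N_R[v]\cap A\ne\emptyset$. While some vertex is unfinished, averaging gives a level set with $p(A)>0$ and $q(A)\le(1+\delta)p(A)$. Choose it. Its vertices that are not yet in any part form a new part, if there are any. Declare the vertices counted by $p(A)$ finished.

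Once $v$ is finished, no later part meets $N_R[v]$. So the left side of~\eqref{eq:one} is at most the sum of $q(A)$ over the chosen sets. The sum of $p(A)$ over these sets is $\sum_vy(v)$, and~\eqref{eq:one} follows.

\paragraph*{Many partitions.}
Put $\beta=\delta/N$ and $T=\lceil N^2/\delta^2\rceil$. Start with $y\equiv1$. In round $i$, compute $\PP_i$ satisfying~\eqref{eq:one} and multiply each $y(v)$ by $1+\beta\mult_R(v,\PP_i)$. At the end, the total weight is at most $N\exp(\beta(1+\delta)T)$. Since $\ln(1+z)\ge z/(1+\delta)$ for $0\le z\le\delta$, every vertex satisfies
\[
\frac1T\sum_i\mult_R(v,\PP_i)\le(1+\delta)\Bigl(1+\delta+\frac{\ln N}{\beta T}\Bigr)\le(1+\delta)(1+2\delta)\le1+5\delta.\qedhere
\]
\end{proof}

We can now handle graphs that satisfy the two hypotheses directly. It will matter that the answer is correct on all other graphs as well.

\begin{lemma}\label{lem:scheme}
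There is an algorithm that meets the approximation guarantees of Theorem~\ref{thm:main} on all colored graphs. On every class with bounded local cliquewidth and finite asymptotic dimension, it runs in time $f(|\phi|,\eps)\cdot n^{O(1)}$ for some function $f$.
\end{lemma}
\begin{proof}
Let $w$ be the weight function. We first treat minimization. Take $r,e,K$ from Section~\ref{sec:glue}, and apply Lemma~\ref{lem:partitions} with
\[
R=2K\qquad\text{and}\qquad\delta=\frac1{10(eK+1/\eps)} .
\]

For each resulting partition $\PP$, let $G^*$ be the disjoint union of the colored graphs $G[P^+]$. Its vertices are the pairs $(v,P)$ with $v\in P^+$, and we give $(v,P)$ weight $w(v)$. Add one color for the pairs of depth at least $3r$, and one for the pairs whose vertex is private. Subsets of $V(G^*)$ correspond to families $(Y_P)$.

At a pair of depth at least $3r$, the extended type computed in $G^*$ is $\ext(v,Y_P)$. Distances of at most $K$ between private vertices are the same in $G^*$ and in $G$. Definition~\ref{def:imitate} refers to $X$ only through its set of common extended types and through the truth values in (I2). Hence there is a list of MSO formulas, computable from $\phi$, such that for every $X$ one of them defines in $G^*$ exactly the families that imitate $X$.

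For every partition and every formula on the list, use Theorem~\ref{thm:mso} to find a satisfying family of minimum weight, if one exists. Test its union for feasibility using Theorem~\ref{thm:mc}. Output the lightest feasible union. The cliquewidth of $G^*$ is at most $\lcw_{D+K}(G)$, so the running time is as claimed.

To bound the weight, let $X$ be an optimal solution with anchor set $E$. Write $\xi(v)=\mult_{2K}(v,\PP)-1$. This is a nonnegative integer, and its average over our partitions is at most $5\delta$. So the average of
\begin{equation}\label{eq:avg}
\sum_{z\in E}\xi(z)+\frac1{\eps\, w(X)}\sum_{v\in X}w(v)\xi(v)
\end{equation}
is at most $5\delta(eK+1/\eps)=1/2$. Here the second term is omitted if $w(X)=0$. Fix a partition for which~\eqref{eq:avg} is at most $1/2$. Then $\xi$ vanishes on $E$, so Lemma~\ref{lem:main} applies. By part (a), the family $(X\cap P^+)$ imitates $X$, and its weight is at most
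\[
\sum_{v\in X}w(v)\bigl(1+\xi(v)\bigr)\le(1+\eps)\,w(X).
\]
The algorithm therefore finds a family of at most this weight that imitates $X$. Its union is no heavier, and is feasible by part (b).

For maximization, apply the same procedure to the up-closed formula $\bar\phi(X)=\phi(V(G)\setminus X)$, with one change. In $G^*$, private vertices keep their weights and all other pairs get weight $0$. Output the heaviest complement of a union that satisfies $\bar\phi$.

Let $O$ be an optimal solution, and let $E$ be an anchor set of $X=V(G)\setminus O$ with respect to $\bar\phi$. Averaging as above gives a partition for which $\xi$ vanishes on $E$ and $\sum_{v\in O}w(v)\xi(v)\le\eps\,w(O)$. Let $\Pi$ be its set of private vertices. Every vertex with $\xi(v)=0$ is private, so $w(O\cap\Pi)\ge(1-\eps)w(O)$. By Lemma~\ref{lem:main}, the algorithm finds a union $W$ that satisfies $\bar\phi$ and has $w(W\cap\Pi)\le w(X\cap\Pi)$. Thus
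\[
w(V(G)\setminus W)\ge w(\Pi)-w(X\cap\Pi)=w(O\cap\Pi)\ge(1-\eps)\,w(O).\qedhere
\]
\end{proof}

\subsection{Flips}

A set $S\subseteq V(G)$ divides the vertices of $G$ into classes according to their neighborhoods in $S$. A \emph{flip of $G$ guarded by $S$} is specified by a symmetric relation on these classes. It is the graph obtained by complementing the adjacency of all pairs of distinct vertices whose classes are related. We use the following result of Bonnet, Dreier, Gajarsk\'y, Kreutzer, M\"ahlmann, Simon and Toru\'nczyk. They prove it for all NIP classes, which include the classes of bounded local cliquewidth.

\begin{theorem}[{\cite[Section~4]{bdg}}]\label{thm:flip}
Let $\CC$ have bounded local cliquewidth and let $\mathsf I$ be an interpretation. There are numbers $s,\ell$ and an interpretation $\mathsf J$ such that, for every $H\in\CC$, the graph $\mathsf I(H)$ has a flip $F(H)$ guarded by a set of at most $s$ vertices with the following properties:
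\begin{itemize}
\item $F(H)=\mathsf J(\widehat H)$ for an expansion $\widehat H$ of $H$ by a fixed finite set of constants and nullary predicates;
\item adjacent vertices of $F(H)$ are at distance at most $\ell$ in $H$.
\end{itemize}
\end{theorem}

Distances in $F(H)$ may be much larger than in $H$, so finite asymptotic dimension does not pass to $F(H)$ for metric reasons alone. Bounded local cliquewidth closes this gap.

\begin{lemma}\label{lem:transfer}
If $\CC$ also has finite asymptotic dimension, then the class $\{F(H):H\in\CC\}$ has bounded local cliquewidth and finite asymptotic dimension.
\end{lemma}
\begin{proof}
Write $F=F(H)$. We first show, following~\cite{bdg}, that
\begin{equation}\label{eq:ball}
\text{for every $d$, the vertices of $F$ in a radius-$d$ ball of $H$ induce bounded cliquewidth in $F$.}
\end{equation}
Treat the constants of $\widehat H$ as colors, and substitute the values of the nullary predicates. By Gaifman's theorem, the edge formula of $\mathsf J$ is equivalent on $\widehat H$ to one of finitely many formulas that are evaluated within a fixed distance $d'$ of their arguments. So the graph in~\eqref{eq:ball} is an induced subgraph of one of finitely many interpretations of a colored ball of $H$ of radius $d+d'$. This proves~\eqref{eq:ball}. A ball of radius $d$ in $F$ lies in a ball of radius $\ell d$ in $H$, so the local cliquewidth is bounded.

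Let $\CC$ have asymptotic dimension at most $a$, and fix $\rho$. Color $H$ with $a+1$ colors so that the $\ell\rho$-components have bounded diameter. For each such component $Z$, let $F_Z$ be the subgraph of $F$ induced by the vertices within distance $\rho$ of $Z\cap V(F)$ in $F$. By~\eqref{eq:ball}, the cliquewidth of $F_Z$ is bounded in terms of $\rho$. By Lemma~\ref{lem:cwdim}, $F_Z$ has a $3$-coloring whose $\rho$-components have bounded diameter in $F_Z$.

Give each vertex of $Z\cap V(F)$ the pair formed by its color in $H$ and its color in $F_Z$. Two vertices with the same pair, at distance at most $\rho$ in $F$, lie in the same $Z$ and are at distance at most $\rho$ in $F_Z$. So every $\rho$-component of this coloring of $F$ lies in a $\rho$-component of some $F_Z$, and has bounded diameter. We have used $3(a+1)$ colors, independently of $\rho$.
\end{proof}

\subsection{Proof of the main theorem}

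We restate the theorem in short form.

\begin{mainagain}
Weighted up-closed FO minimization and weighted down-closed FO maximization have deterministic efficient approximation schemes on every class $\DD$ that interprets in a class $\CC$ with bounded local cliquewidth and finite asymptotic dimension.
\end{mainagain}

\begin{proof}
Let $\DD\subseteq\mathsf I(\CC)$, and take $s$ from Theorem~\ref{thm:flip}. Given $G\in\DD$, list all $O(n^s)$ flips of $G$ guarded by sets of at most $s$ vertices. Color each flip $F$ by the neighborhood classes that define it. The edge relation of $G$ is definable in this colored graph by a quantifier-free formula of bounded length. Substituting that formula into $\phi$ gives a formula $\phi_F$ whose feasible sets in $F$ are exactly the feasible sets of $\phi$ in $G$. In particular, $\phi_F$ is up-closed or down-closed on $F$ whenever $\phi$ is so on $G$.

As in the model checking algorithm of~\cite{bdg}, we interleave one computation for each flip. Run the algorithm of Lemma~\ref{lem:scheme} on all pairs $(F,\phi_F)$, and return the answer of the first run that stops. Every run meets the approximation guarantee. If $G=\mathsf I(H)$ with $H\in\CC$, then one of the flips is $F(H)$. By Lemma~\ref{lem:transfer}, that run stops within $f(|\phi|,\eps)\cdot n^{O(1)}$ steps. The total time is therefore $f(|\phi|,\eps)\cdot n^{s+O(1)}$.
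\end{proof}

\section{Discussion}\label{sec:disc}

None of the assumptions of Theorem~\ref{thm:main} can simply be dropped, unless $\mathrm P=\mathrm{NP}$. Graphs of bounded degree have bounded local cliquewidth, and vertex cover is APX-hard on them~\cite{py}. Graphs with a universal vertex have asymptotic dimension $0$, and vertex cover is as hard on them as in general. Without monotonicity, even feasibility can be NP-complete on planar graphs: an example is the requirement that every closed neighborhood contain exactly one vertex of $X$~\cite{kk}.

\paragraph*{Overlapping covers.}
Solving a problem on a disjoint union of overlapping pieces goes back to Baker~\cite{baker}, and was developed systematically in Dvo\v r\'ak's thin systems of overlays~\cite{thin}. Mezei, Wrochna and \v Zivn\'y~\cite{mwz} use layerings for weighted minimization problems with monotone local constraints. In these settings each local constraint survives when solutions are combined. Lemma~\ref{lem:main} dispenses with that property. It holds in every graph, and needs monotonicity only on the graph at hand. We do not know whether every formula that is up-closed on planar graphs is equivalent on them to a positive one; our proof avoids this question.

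\paragraph*{Hidden structure.}
Local search gives approximation schemes for several unweighted problems on classes with polynomial expansion, without any decomposition~\cite{hq}. Its running time has an exponent that depends on $\eps$. On $k$-planar graphs and classes of bounded layered treewidth, Theorem~\ref{thm:main} gives efficient schemes, allows weights, and covers all monotone FO problems, also from the graph alone.

For interpretations of sparse classes, Dreier, Gajarsk\'y and Pilipczuk~\cite{dgp} compute a preimage in a class of bounded expansion. That preimage need not be planar when the original one was, and bounded expansion alone does not suffice for approximation schemes. Our algorithm does not recover a sparse preimage at all.

\paragraph*{Excluded minors.}
Adding a bounded number of apex vertices can be simulated by colors, so Theorem~\ref{thm:main} covers graphs that have bounded genus after boundedly many vertex deletions. Graphs with an arbitrary excluded minor may have unboundedly many apex vertices, spread over a tree decomposition, and our proof does not handle them. The natural approach is to recurse inside the sets $P^+$, as in~\cite{bakergame}. A recursive call, however, returns only a superset of a set that resembles a superset of $X$, whereas Lemma~\ref{lem:main} needs a family that imitates $X$ itself. Whether all up-closed FO minimization problems have approximation schemes on every proper minor-closed class remains open.

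\end{document}
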